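# A short proof of the two-term asymptotics for the 3D magnetic Neumann Laplacian with a field of constant intensity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kachmar proved that, for a magnetic field of unit intensity on a smooth bounded domain of $\mathbb R^3$, the lowest Neumann eigenvalue is generically $\Theta_0h+\hat\gamma h^{4/3}+O(h^{4/3+\eta})$ for some $\eta>0$. We give a short elementary proof, with $\eta=1/24$ and no genericity assumption. The main step is to average a near-minimizer along the boundary, in the direction perpendicular to the field. The only spectral results we quote are standard facts about two ordinary differential operators.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded open set with smooth boundary and inward unit normal $N$. Let $A\in C^\infty(\overline\Omega;\mathbb R^3)$, and assume that $B=\operatorname{curl}A$ satisfies $|B|=1$. Any other positive constant intensity reduces to this one by rescaling $h$. Put
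$$P=-ih\nabla+A,\qquad q(u)=\|Pu\|^2_{L^2(\Omega)},\qquad \lambda=\lambda(h)=\min_{0\ne u\in H^1(\Omega)}\frac{q(u)}{\|u\|^2}.$$
We write $D=-i\partial$ and use the following two facts.

**The de Gennes operator** ([DH], [FH, §3.2]). Let $\mu(\xi)$ be the lowest Neumann eigenvalue of $D_\tau^2+(\tau-\xi)^2$ on $\mathbb R_+$. The function $\mu$ is smooth. For some $\xi_0>0$ it is strictly decreasing on $(-\infty,\xi_0]$ and strictly increasing on $[\xi_0,\infty)$. The positive normalized ground state $\varphi$ at $\xi=\xi_0$ is a Schwartz function, and
$$\Theta_0:=\mu(\xi_0)=\xi_0^2\in(0,1),\qquad \delta_0:=\tfrac12\mu''(\xi_0)=\xi_0\varphi(0)^2\in(0,1).$$

**The Montgomery operator** ([M], [PK]). The lowest eigenvalue of $D_r^2+(r^2-\rho)^2$ on $\mathbb R$ attains its minimum $\hat\nu_0>0$ over $\rho\in\mathbb R$ at some $\rho_0$. The corresponding ground state $\psi$ is a Schwartz function.

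On $\partial\Omega$, let $\beta=B\cdot N$ and let $\nabla\beta$ be its tangential gradient. The set $\Gamma=\{\beta=0\}$ is nonempty, because $\beta$ has integral zero on each boundary component by Stokes' theorem. Define on $\partial\Omega$
$$\gamma=2^{-2/3}\hat\nu_0\,\delta_0^{1/3}\Big(\delta_0|\nabla\beta|^2+(1-\delta_0)(B\cdot\nabla\beta)^2\Big)^{1/3},\qquad \hat\gamma=\min_\Gamma\gamma .$$

**Theorem.** *There is a constant $C$ such that, for all small $h>0$,*
$$-Ch^{11/8}\le\lambda(h)-\Theta_0h-\hat\gamma h^{4/3}\le Ch^{17/12}.$$

Helffer and Kachmar [HK] make two assumptions:

- (C1) $\nabla\beta\neq0$ on $\Gamma$;
- (C2) $B$ is tangent to $\Gamma$ at only finitely many points.

Under (C1), $\Gamma$ is a curve with unit tangent $T$, and $(B\cdot\nabla\beta)^2=|\nabla\beta|^2(1-(B\cdot T)^2)$ on $\Gamma$. Hence
$$\gamma=2^{-2/3}\hat\nu_0\,\delta_0^{1/3}|\nabla\beta|^{2/3}\big(1-(1-\delta_0)(B\cdot T)^2\big)^{1/3}\quad\text{on }\Gamma .$$
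So $\hat\gamma$ is their constant $\widehat\gamma_{0,\mathbf B}$, and the theorem contains their main result [HK, Theorem 1.4], with $\eta=1/24$. (The factor $\frac12$ in $\delta_0$ is missing from [HK, (4.2)]. This is a misprint; compare [HR, §1.1].) If (C1) fails, then $\hat\gamma=0$.

### Previous proofs

The leading term is due to Lu and Pan [LP]; see also [HM1]. For constant $B$, the two-term expansion is due to Helffer and Morame [HM2] and Pan [P]. Two routes to the case of constant intensity are known.

- The proof in [HK] builds on the 66-page paper [HM2]. It imports Lemmas 10.1, 10.2, 13.4 and 16.1 and the quasimode of §12 of that paper. An upper bound for helical fields had been obtained earlier by Pan; see [HK].
- Hérau and Raymond [HR] obtain four terms for constant $B$, under (C1), when $\gamma|_\Gamma$ has a unique nondegenerate minimum. They use pseudodifferential operators with operator-valued symbols and Grushin reductions. It is noted in [AAHR, §1.3] that this analysis also gives the two-term expansion for constant $|B|$.

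In the setting of [HR] the next term has order $h^{3/2}$. We do not aim at that precision.

### What is new

The contribution is the proof. Near $\Gamma$, the rescaled operator is modelled by
$$D_\tau^2+(X+\xi_0-\tau)^2+Y^2\ \ge\ \mu(\xi_0+X)+Y^2,$$
where $X$ and $Y$ are the tangential momenta across and along the field. One wants to replace $\mu(\xi_0+X)$ by $\Theta_0+\delta_0X^2$. The difficulty is that $\mu$ does not lie above this parabola, and that $X$ and $Y$ do not commute. Three devices shorten the argument.

1. A moving average in one variable resolves this difficulty (Lemma 3). The same average gives the required localization near $\Gamma$.
2. In graph coordinates over a tangent plane, with a suitable gauge, all the large Taylor errors fall on the small momentum $Y$ (Lemma 1). One chart and one cell size then serve at every boundary point.
3. A pigeonhole argument reduces the lower bound to one function in one cell (Lemma 4).

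We need no coordinates adapted to $\Gamma$, no tangential Agmon estimates, no small-angle asymptotics of the half-space problem, no separate model away from $\Gamma$, and no pseudodifferential calculus.

Several ingredients are borrowed. The reduction to the de Gennes and Montgomery operators is the mechanism of [HM2, P]. Device 2 extends the observation in [HK, §5] that the turning of $B$ perturbs only the small momentum. The gauge is a standard one, used for instance in [AAHR]. The corrector $-\varphi'$ in Section 4 is familiar from the two-dimensional theory. Step 1 in Section 7 is the classical argument for a half-space bound of Helffer and Morame [HM1, HM2]. The moving average is Steklov's, and it plays a similar role in homogenization [ZP].

**Conventions.** Throughout, $h$ is small and all norms are $L^2$ norms. Constants are independent of $h$. They are also independent of the boundary point $p$, except in Lemma 2(ii), which is used at one fixed point. We fix a real $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. If $U$ is a ground state of $q$ and $\zeta$ is a real Lipschitz function, testing the eigenvalue equation against $\zeta^2U$ gives the usual localization formula
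$$q(\zeta U)=\lambda\|\zeta U\|^2+h^2\|U\nabla\zeta\|^2. \tag{1}$$

## 2. The local model

Fix any $p\in\partial\Omega$ and put
$$b=\beta(p),\qquad z=\sqrt{1-b^2},\qquad \varepsilon=|b|+h^{1/4}.$$
Choose a positively oriented orthonormal frame $e_1,e_2,e_3=N(p)$ with $B(p)=-ze_2+be_3$, and let $g_j=e_j\cdot\nabla\beta(p)$ for $j=1,2$. For functions of $(y,\tau)\in\mathbb R^2\times\mathbb R_+$, define
$$X=D_{y_1},\qquad Y=D_{y_2}+a(y),\qquad a(y)=by_1+h^{1/2}\big(\tfrac12g_1y_1^2+g_2y_1y_2\big),$$
$$Q_z(v)=\|\partial_\tau v\|^2+\|(X+\xi_0-z\tau)v\|^2+\|Yv\|^2 .$$
We write $Q_1$ for the same form with $z\tau$ replaced by $\tau$ and $Y$ unchanged. Note that
$$i[X,Y]=\partial_1a=b+h^{1/2}g\cdot y=b+O(h^{1/4})\qquad\text{for }|y|\le2h^{-1/4}. \tag{2}$$

For small $x'=(x_1,x_2)$, let $\sigma(x')$ be the boundary point near $p$ whose orthogonal projection on the tangent plane at $p$ is $p+x_1e_1+x_2e_2$. Put
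$$\Phi(x',t)=\sigma(x')+tN(\sigma(x')).$$
For a small fixed $t_0>0$, this is a chart on $\{|x'|\le2t_0,\ 0\le t\le2t_0\}$, with bounds uniform in $p$, and $t$ is the distance to $\partial\Omega$. The *cell* at $p$ is
$$K_p=\Phi\big(\{|x'|\le h^{1/4},\ 0\le t\le t_0\}\big).$$
We use the scaled variables $y=h^{-1/2}x'$ and $\tau=h^{-1/2}\operatorname{dist}(\cdot,\partial\Omega)$. The latter is defined on all of $\Omega$. Set
$$w=1+\tau,\qquad M(u)=\|w^2u\|^2+h^{-1}\|wPu\|^2 .$$

**Lemma 1.** *There is a smooth real phase $\theta$ with the following properties. For $u\in H^1(\Omega)$ supported in $K_p$, define $v$ by $u\circ\Phi=h^{-3/4}e^{i\theta}v(y,\tau)$. Then*
$$\begin{aligned}|u|^2\,dx&=m_0\,|v|^2\,dy\,d\tau,\\ h^{-1}|Pu|^2\,dx&=m_1\big(|\partial_\tau v|^2+|(X+\xi_0-z\tau+\alpha_1)v|^2+|(Y+\alpha_2)v|^2\big)\,dy\,d\tau,\end{aligned} \tag{3}$$
*where, on the cell,*
$$\tfrac12\le m_j\le2,\qquad |m_j-1|\le Ch^{1/2}w,\qquad |\alpha_1|\le C\varepsilon h^{1/4}w^2,\qquad|\alpha_2|\le Ch^{1/4}w^2 .$$
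*If moreover $\|v\|=1$ and $M(u)=O(1)$, then*
$$\frac{q(u)}{h\|u\|^2}=Q_z(v)+O\big(h^{1/4}(\varepsilon+\|Yv\|)\big). \tag{4}$$

*Proof.* We have $\partial_j\sigma=e_j+O(|x'|)e_3$ and $N\perp\partial_j\sigma$. So the metric and the Jacobian satisfy
$$G=(d\Phi)^Td\Phi=I+O(|x'|^2+t),\qquad J=\det d\Phi=1+O(|x'|^2+t). \tag{5}$$
The pulled-back potential $\tilde A=(d\Phi)^TA\circ\Phi$ has curl $\tilde B=J(d\Phi)^{-1}B\circ\Phi$, and $\tilde B(0)=(0,-z,b)$. On $t=0$ we have $\tilde B_3=J\,\beta\circ\sigma$. Therefore, on $t=0$,
$$\tilde B_1=O(|x'|),\qquad \tilde B_2=-z+O(|x'|),\qquad \tilde B_3=b+g\cdot x'+O(|x'|^2).$$
Since $|B|=1$, (5) gives $|\tilde B|^2=1+O(|x'|^2)$ there. Hence $\tilde B_2^2=z^2+O(|b||x'|+|x'|^2)$, and so
$$\tilde B_2(x',0)=-z+O(|b||x'|+|x'|^2).$$
Indeed, for $|b|\le\frac12$ we may divide by $\tilde B_2-z$, and for $|b|>\frac12$ the earlier estimate of $\tilde B_2$ suffices.

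Because $\operatorname{div}\tilde B=0$, the potential
$$\mathcal A=\Big(\int_0^t\tilde B_2(x',s)\,ds,\ \ \int_0^{x_1}\tilde B_3(s,x_2,0)\,ds-\int_0^t\tilde B_1(x',s)\,ds,\ \ 0\Big)$$
also has curl $\tilde B$. Thus $\mathcal A=\tilde A+\nabla\theta_0$ for some real $\theta_0$. The estimates of $\tilde B$ give
$$\begin{aligned}\mathcal A_1&=-zt+O\big(t|b||x'|+t|x'|^2+t^2\big),\\ \mathcal A_2&=bx_1+\tfrac12g_1x_1^2+g_2x_1x_2+O\big(|x'|^3+t|x'|+t^2\big).\end{aligned}$$
For $|x'|\le h^{1/4}$, this says that $h^{-1/2}\mathcal A=(-z\tau+\alpha_1,\ a+\alpha_2,\ 0)$ with the stated bounds on $\alpha_1,\alpha_2$. Take $\theta=\theta_0/h+\xi_0y_1$. Then (3) follows from (5), if $t_0$ is small enough.

Now let $\|v\|=1$ and $M(u)=O(1)$. Both integrals in (3) are $O(1)$, and replacing $m_0,m_1$ by $1$ changes them by $O(h^{1/2})$. Also $\|\alpha_1v\|\le C\varepsilon h^{1/4}$ and $\|\alpha_2v\|\le Ch^{1/4}$. So deleting $\alpha_1$ costs $O(\varepsilon h^{1/4})$, and deleting $\alpha_2$ costs $O(h^{1/4}\|Yv\|+h^{1/2})$. Since $h^{1/2}\le\varepsilon h^{1/4}$, this proves (4). ∎

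## 3. The planar form

The coefficient $\gamma$ comes from the form
$$S(f)=\delta_0\|Xf\|^2+\|Yf\|^2 .$$

**Lemma 2.**

(i) *Every compactly supported $f\in H^1(\mathbb R^2)$ satisfies $S(f)\ge\gamma(p)h^{1/3}\|f\|^2$.*

(ii) *For fixed $p\in\Gamma$, there is $f\in C_c^\infty(\{|y|<h^{-1/4}\})$ with*
$$\|f\|=1,\qquad S(f)\le\gamma(p)h^{1/3}+Ch^{1/2},\qquad\|X^2f\|+\|YXf\|\le Ch^{1/3}.$$

*Proof.* If $g=0$, then $\gamma(p)=0$ and (i) is trivial. In (ii) we then have $a=0$, and a normalized bump function of width $h^{-1/4}$ works.

Let $g\neq0$. In the variables $(y_1/\sqrt{\delta_0},\,y_2)$, the pair $(\sqrt{\delta_0}X,Y)$ is a magnetic gradient. Its field $\sqrt{\delta_0}\,(b+h^{1/2}g\cdot y)$ is an affine function of these variables, with gradient of length
$$2\kappa^3:=h^{1/2}\delta_0^{1/2}(\delta_0g_1^2+g_2^2)^{1/2}.$$
Make a rigid motion taking the zero line of the field to a coordinate axis, dilate by $\kappa$, and change gauge. This gives a unitary map $f\mapsto F(r,s)$ which turns $(\sqrt{\delta_0}X,Y)$ into a constant rotation of the pair $\kappa(D_r,\,D_s+r^2)$. Thus
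$$S(f)=\kappa^2\big(\|D_rF\|^2+\|(D_s+r^2)F\|^2\big)\ge\kappa^2\hat\nu_0\|f\|^2,$$
by Fourier transformation in $s$. Since $B\cdot\nabla\beta=-zg_2$ at $p$, we have $\kappa^2\hat\nu_0\ge\gamma(p)h^{1/3}$, with equality when $z=1$. This proves (i).

For (ii), let $R=\kappa h^{-1/4}$, which is a positive constant times $h^{-1/12}$. Let $F$ be the normalization of
$$\chi(r/R)\,\chi(s/R)\,\psi(r)e^{-i\rho_0s}.$$
As $b=0$, the rigid motion can be taken to fix the origin. Then $|y|\le|(r,s)|/\kappa<h^{-1/4}$ on the support.

The function $\psi(r)e^{-i\rho_0s}$ solves the eigenvalue equation of $D_r^2+(D_s+r^2)^2$ with eigenvalue $\hat\nu_0$. The computation behind (1) therefore gives
$$S(f)=\kappa^2\big(\hat\nu_0+O(R^{-2})\big)=\gamma(p)h^{1/3}+O(h^{1/2}).$$
Finally, $\psi$ is a Schwartz function, so any product of two factors from $\{D_r,\ D_s+r^2\}$ maps $F$ to a function of norm $O(1)$. Hence $\|X^2f\|+\|YXf\|\le C\kappa^2\le Ch^{1/3}$. ∎

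## 4. The upper bound

Let $H_\xi=D_\tau^2+(\tau-\xi_0-\xi)^2-\Theta_0$ and $\phi_\xi=\varphi-\xi\varphi'$. We have $\varphi'(0)=0$ and $\varphi''(0)=(\xi_0^2-\Theta_0)\varphi(0)=0$, so $\phi_\xi$ satisfies the Neumann condition. From $H_0\varphi=0$ and its derivative $H_0\varphi'=-2(\tau-\xi_0)\varphi$, we get
$$H_\xi\phi_\xi=\xi^2\big(\varphi+2(\tau-\xi_0)\varphi'\big)-\xi^3\varphi' .$$
Moreover,
$$\int_0^\infty\big(\varphi+2(\tau-\xi_0)\varphi'\big)\varphi\,d\tau=\int_0^\infty\big((\tau-\xi_0)\varphi^2\big)'\,d\tau=\xi_0\varphi(0)^2=\delta_0 .$$
So there are constants $c_3,c_4$ such that
$$\langle H_\xi\phi_\xi,\phi_\xi\rangle=\delta_0\xi^2+c_3\xi^3+c_4\xi^4\qquad(\xi\in\mathbb R). \tag{6}$$

Choose $p\in\Gamma$ with $\gamma(p)=\hat\gamma$, so that $z=1$ and $\varepsilon=h^{1/4}$. Take $f$ from Lemma 2(ii) and put
$$v=\varphi(\tau)f(y)-\varphi'(\tau)\,Xf(y).$$
Since $\|Xf\|+\|Yf\|\le Ch^{1/6}$, we have
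$$\|v\|=1+O(h^{1/6}),\qquad \|Yv\|=\|Yf\|+O(h^{1/3})=O(h^{1/6}).$$
The Fourier transform of $v$ in $y_1$ is $\phi_\xi\hat f$. By (6),
$$Q_1(v)-\Theta_0\|v\|^2\le\delta_0\|Xf\|^2+C\|Xf\|\|X^2f\|+C\|X^2f\|^2+\|Yv\|^2\le\hat\gamma h^{1/3}+Ch^{1/2}.$$
Multiply $v$ by $\chi(h^{1/2}\tau/t_0)$ and normalize it. As $\varphi$ is a Schwartz function, the final bounds on $Q_1(v)-\Theta_0\|v\|^2$ and $\|Yv\|$ persist.

The corresponding function $u$ is supported in $K_p$. By (3), $M(u)=O(1)$, because $\varphi$ is a Schwartz function and $f,Xf,Yf,X^2f,YXf$ are bounded in $L^2$. Now (4) gives
$$\Lambda:=\frac\lambda h-\Theta_0\le\hat\gamma h^{1/3}+Ch^{5/12}. \tag{7}$$
This is the upper bound in the theorem.

## 5. The averaging lemma

Here $p\in\partial\Omega$ is again arbitrary. For a function of $(y,\tau)$, the norms in $S$ are taken over $\mathbb R^2\times\mathbb R_+$. Lemma 2(i) extends to such functions by integration in $\tau$.

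**Lemma 3.** *Let $v\in H^1(\mathbb R^2\times\mathbb R_+)$ have bounded support contained in $\{|y|\le h^{-1/4}\}$, and let $E=Q_1(v)-\Theta_0\|v\|^2$. For $1\le L\le h^{-1/4}$, put*
$$f(y,\tau)=\frac1L\int_0^Lv(y_1+s,y_2,\tau)\,ds .$$
*Then $\|Yv\|^2\le E$, and*
$$\|f-v\|\le CL\sqrt E,\qquad\sqrt{S(f)}\le\Big(1+\frac CL\Big)\sqrt E+CL\varepsilon . \tag{8}$$

*Proof.* Let $m(\xi)=\mu(\xi_0+\xi)-\Theta_0\ge0$. Fourier transformation in $y_1$ and the definition of $\mu$ give
$$E\ge\int m(\xi)|\hat v|^2\,d\xi\,dy_2\,d\tau+\|Yv\|^2 .$$
In particular $\|Yv\|^2\le E$.

Put $\omega(\xi)=\min(|\xi|,2/L)$. We claim that $\delta_0\omega^2\le(1+C/L)\,m$ on $\mathbb R$. For $|\xi|\le2/L$ this holds because $\delta_0\xi^2/m(\xi)$ is smooth and equals $1$ at $\xi=0$. For $|\xi|>2/L$ it follows from the monotonicity of $m$ on each half-line. Hence
$$\delta_0\|\omega\hat v\|^2+\|Yv\|^2\le(1+C/L)E. \tag{9}$$

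The average is the Fourier multiplier $k(\xi)=L^{-1}\int_0^Le^{is\xi}\,ds$. It satisfies
$$|\xi k(\xi)|=L^{-1}|e^{iL\xi}-1|\le\omega(\xi),\qquad|k(\xi)-1|\le L\omega(\xi).$$
Therefore $\|Xf\|\le\|\omega\hat v\|$ and $\|f-v\|\le L\|\omega\hat v\|$. Next,
$$Yf=\frac1L\int_0^L\Big[(Yv)(y_1+s,y_2,\tau)+\big(a(y)-a(y_1+s,y_2)\big)\,v(y_1+s,y_2,\tau)\Big]\,ds .$$
By (2), the difference of the values of $a$ is $O(L\varepsilon)$ wherever $v(y_1+s,y_2,\tau)\neq0$. So $\|Yf\|\le\|Yv\|+CL\varepsilon\|v\|$. These three bounds and (9) give (8), with the last term multiplied by $\|v\|$. We state and use (8) under the normalization $\|v\|=1$. ∎

## 6. Reduction to one cell

**Lemma 4.** *There are a point $p\in\partial\Omega$, depending on $h$, and a nonzero $u\in H^1(\Omega)$ supported in $K_p$, such that*
$$q(u)\le(\lambda+Ch^{3/2})\|u\|^2,\qquad M(u)\le C\|u\|^2 .$$

*Proof.* The commutation relations of $P$ read $iP\times P=hB$. For $u\in C_c^\infty(\Omega)$, use $|B|=1$ and integrate by parts once:
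$$h\|u\|^2=i\int_\Omega\bar u\,B\cdot(P\times P)u\le\int_\Omega\big|\overline{Pu}\times Pu\big|+Ch\|Pu\|\|u\|\le q(u)+Ch^{1/2}\big(q(u)+h\|u\|^2\big).$$
Thus $q(u)\ge(1-Ch^{1/2})h\|u\|^2$ on $H^1_0(\Omega)$.

Let $U$ be a normalized ground state. Apply this bound to $\tau^nU\in H_0^1(\Omega)$ for $n=1,2$, and use (1):
$$(1-Ch^{1/2})\|\tau^nU\|^2\le h^{-1}q(\tau^nU)\le\frac\lambda h\|\tau^nU\|^2+n^2\|\tau^{n-1}U\|^2 .$$
By (7), $\lambda/h\le\Theta_0+o(1)$, and $\Theta_0<1$. So $\|\tau U\|$, $\|\tau^2U\|$ and $h^{-1}q(\tau U)$ are bounded. Since $\|\tau PU\|\le\|P(\tau U)\|+h^{1/2}$, we obtain $M(U)\le C$.

Take a smooth finite partition $\sum_{j\ge0}\chi_j^2=1$ on $\overline\Omega$ with these properties:

- $\chi_0$ vanishes within distance $t_0/2$ of $\partial\Omega$;
- every other $\chi_j$ is supported in a cell;
- $\sum_j|\nabla\chi_j|^2\le Ch^{-1/2}$.

To construct it, take a quadratic partition of $\partial\Omega$ at scale $h^{1/4}$, extend it constantly along normals, and combine it with a fixed partition in $t$.

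Put $u_j=\chi_jU$. Pointwise, $\sum|u_j|^2=|U|^2$ and $\sum|Pu_j|^2=|PU|^2+h^2|U|^2\sum|\nabla\chi_j|^2$. Hence
$$\sum_j\Big[h^{-3/2}\big(q(u_j)-\lambda\|u_j\|^2\big)+M(u_j)\Big]\le C=C\sum_j\|u_j\|^2 .$$
For some $j$ with $u_j\ne0$, the bracket is therefore at most $C\|u_j\|^2$. Both of its terms are nonnegative, so each is at most $C\|u_j\|^2$. Finally $j\neq0$, because $M(u_0)\ge(t_0/2)^4h^{-2}\|u_0\|^2$. ∎

## 7. The lower bound

Take $p$ and $u$ from Lemma 4. Let $v$ correspond to $u$ as in Lemma 1, and normalize so that $\|v\|=1$. Then $M(u)=O(1)$ and $\|\tau v\|=O(1)$. By (4),
$$Q_z(v)\le\Theta_0+\Lambda+Ch^{1/4}(\varepsilon+\|Yv\|), \tag{10}$$
and $\Lambda\le Ch^{1/3}$ by (7). Since $\|Yv\|^2\le Q_z(v)$, it follows that $Q_z(v)=O(1)$.

Let $Z$ be either $X$ or $X+\xi_0-z\tau$. In both cases $i[Z,Y]=\partial_1a$. By (2), every $F\in H^1(\mathbb R^2\times\mathbb R_+)$ with bounded support in $\{|y|\le2h^{-1/4}\}$ satisfies
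$$(|b|-Ch^{1/4})\|F\|^2\le\Big|\int\partial_1a\,|F|^2\Big|=2\big|\operatorname{Im}\langle ZF,YF\rangle\big|\le2\|ZF\|\|YF\| . \tag{11}$$

**Step 1: $\varepsilon\le Ch^{1/8}$.** Let $Z=X+\xi_0-z\tau$. Since $z^2+b^2=1$,
$$Q_z(v)=\big(\|\partial_\tau v\|^2+z^2\|Zv\|^2\big)+\big(b^2\|Zv\|^2+\|Yv\|^2\big).$$
The first bracket is at least $z^2\Theta_0$. This is trivial if $z=0$, and otherwise follows by Fourier transformation in $y_1$ and the substitution $\tau'=z\tau$. The second bracket is at least $2|b|\|Zv\|\|Yv\|\ge b^2-Ch^{1/4}$, by (11). Thus
$$Q_z(v)\ge\Theta_0+(1-\Theta_0)b^2-Ch^{1/4}.$$
Comparison with (10) gives $b^2\le Ch^{1/4}$.

**Step 2: $\varepsilon\le Ch^{1/4}$.** We have $0\le1-z\le b^2$, and both $\|Zv\|$ and $\|\tau v\|$ are bounded. So $Q_1(v)=Q_z(v)+O(b^2)$. Put $E=Q_1(v)-\Theta_0$. Using $\|Yv\|^2\le E$ in (10), we get
$$E\le\Lambda+C\varepsilon^2+C\varepsilon\sqrt E,\qquad\text{and hence}\qquad E\le C(h^{1/3}+\varepsilon^2). \tag{12}$$
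Let $f$ be the average of $v$ from Lemma 3, with
$$L=h^{-1/24}.$$
By Step 1, (12) and (8), $\|f-v\|\le Ch^{1/12}$, so $\|f\|\ge\frac12$. Apply (11) to $f$ with $Z=X$, and then use (8) and (12):
$$\varepsilon\le Ch^{1/4}+CS(f)\le Ch^{1/4}+CL^2\varepsilon^2 .$$
By Step 1, $L^2\varepsilon\le Ch^{1/24}$. The last term can therefore be absorbed on the left, which gives $\varepsilon\le Ch^{1/4}$.

**Step 3: conclusion.** Now (12) gives $E\le Ch^{1/3}$ and $E\le\Lambda+Ch^{5/12}$. For the same $f$, (8) gives
$$\|f\|=1+O(h^{1/8}),\qquad\sqrt{S(f)}\le\sqrt E+Ch^{5/24}.$$
By Lemma 2(i),
$$\gamma(p)h^{1/3}(1-Ch^{1/8})\le S(f)\le E+Ch^{3/8}\le\Lambda+Ch^{3/8}.$$

It remains to check that $\gamma(p)\ge\hat\gamma-Ch^{1/4}$. This is trivial if $\hat\gamma=0$. Otherwise $\nabla\beta\ne0$ on $\Gamma$. Then $\gamma$ is smooth near $\Gamma$ and $\operatorname{dist}(p,\Gamma)\le C|\beta(p)|\le Ch^{1/4}$, which gives the claim.

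Therefore $\Lambda\ge\hat\gamma h^{1/3}-Ch^{3/8}$, that is,
$$\lambda(h)\ge\Theta_0h+\hat\gamma h^{4/3}-Ch^{11/8}.$$
Together with (7), this proves the theorem. ∎
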